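# Nearly Time Optimal Patchy Feedbacks in Infinite Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study feedback stabilization for control systems whose state ranges in a metric space. The trajectories are only required to depend continuously on the initial state and on the control, with a uniformity condition. This covers ordinary differential equations, large classes of semilinear evolution equations, scalar conservation laws and the two-dimensional Navier–Stokes equations. Let $T(y)$ be the minimum time needed to steer $y$ to the origin, and assume that $T(y)\to0$ as $y\to0$. For each $\varepsilon>0$ we construct a piecewise constant, time independent feedback whose closed-loop solutions exist and all reach the origin within time $(1+\varepsilon)T(y)$. The same construction shows that asymptotic controllability implies feedback stabilizability. Without the uniformity condition, every patchy feedback can be strictly slower than the open-loop controls.

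## 1 - Introduction

Let
$$\dot x=f(x,u),\qquad u(t)\in\mathbf U,\tag{1.1}$$
be a control system, given by an ordinary or a partial differential equation, which can be steered to the origin by open-loop controls. One would like to achieve the same with a single law $u=U(x)$. Every solution of
$$\dot x=f\big(x,U(x)\big)\tag{1.2}$$
should then approach the origin, losing as little time as possible.

In finite dimensions this problem has a long history. A continuous stabilizing feedback need not exist [5], and an optimal discontinuous one can generate solutions which are not optimal [14]. Clarke, Ledyaev, Sontag and Subbotin [7] proved that asymptotic controllability implies stabilizability, if (1.2) is understood in the sample-and-hold sense. Nearly optimal feedbacks of this kind are found in [8, 11].

Ancona and Bressan [1] introduced patchy feedbacks, for which (1.2) has solutions in the ordinary sense. In [3] they constructed a patchy feedback which steers a compact set into a small ball in nearly minimum time. Bressan and Priuli [4] extended this to general costs. For analytic driftless systems without singular minimizers, nearly optimal hybrid feedbacks were obtained in [15]. The proof in [3] approximates a semiconcave value function by finitely many quadratic polynomials, and thus depends on smoothness and on the finite dimension.

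For nonlinear partial differential equations, stabilizing feedbacks have been designed for one equation at a time, see for example [9, 20]. For retarded systems, sample-and-hold stabilizers can be derived from a given Lyapunov–Krasovskii functional [13]. We know of no general theorem in infinite dimensions which derives from controllability a stabilizing feedback with ordinary closed-loop solutions, even with no requirement on the time. The aim of this paper is to prove such a theorem, with a nearly optimal time.

Let $(X,d)$ be a metric space with a distinguished point $0$. We write $|x|=d(x,0)$ and $B_r=\{|x|\le r\}$. To each control value $v\in\mathbf U$ there corresponds a semiflow $S^v_t$ on $X$. A *step control* is a map $u:[0,\infty[\,\to\mathbf U$ with finitely many jumps. Its trajectory $x(t;y,u)$ from the point $y$ is obtained by composing the semiflows. Our first assumption is the following.

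**(H1)** The step controls form a dense subset of a compact metric space $\mathcal U$. The map $(y,u)\mapsto x(\cdot\,;y,u)$ extends continuously to $X\times\mathcal U$, for the uniform convergence of trajectories on bounded intervals.

In applications, $\mathcal U$ is a set of measurable or relaxed controls with its weak topology. We call a set $K\subset X$ *uniform* if, for each $R>0$, the maps
$$u\mapsto x(\cdot\,;y,u)\in C([0,R];X),\qquad y\in K,$$
are uniformly equicontinuous on $\mathcal U$. By (H1), compact sets are uniform. For many equations, so are all bounded sets. Our second assumption is

**(H2)** $X$ is a countable union of uniform sets $X_1,X_2,\dots$

The Appendix verifies both assumptions for the equations listed in the abstract.

**Definition 1.1.** Let $Z\subset X$ be closed and let $\mathcal A$ be a totally ordered set. A family of open sets $\Omega_\alpha$ and control values $v_\alpha$, $\alpha\in\mathcal A$, is a *patchy feedback* with target $Z$ and domain $D=\bigcup_\alpha\Omega_\alpha\setminus Z$ if the following holds.

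(i) Each point of $D$ lies in some $\Omega_\alpha$ and has a neighborhood which meets only finitely many $\Omega_\beta$ with $\beta>\alpha$.

(ii) For each $y\in\overline\Omega_\alpha$ there is a time $t^*\ge0$ such that
$$S^{v_\alpha}_ty\in\Omega_\alpha\quad\text{for }0<t\le t^*,\qquad S^{v_\alpha}_{t^*}y\in Z\cup\bigcup_{\beta>\alpha}\Omega_\beta .$$

The feedback law on $D$ is
$$U(x)=v_{\alpha^*(x)},\qquad \alpha^*(x)=\max\{\alpha\,;\ x\in\Omega_\alpha\}.$$

This adapts the definition in [1]. Condition (ii) replaces the requirement that a vector field point inward along a smooth boundary.

**Definition 1.2.** A continuous map $x:[0,\tau[\,\to D$ is a *solution* of (1.2) if $x(t)=S^v_{t-a}x(a)$ on $[a,b]$ whenever $U(x(t))=v$ for all $t\in\,]a,b[$. It is *maximal* if it cannot be prolonged as a solution with values in $D$.

**Remark 1.1.** Every Carathéodory, mild or entropy solution of the closed-loop equation is a solution in this sense. Conversely, by Lemma 1 below, every solution is the trajectory of a piecewise constant control. All these notions therefore agree.

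Let $\ell:X\to[0,\infty[$ be a uniformly continuous running cost, with
$$m(r)\doteq\inf_{|x|\ge r}\ell(x)>0\qquad\text{for all }r>0.\tag{1.3}$$
Set $J(t;y,u)=\int_0^t\ell(x(s;y,u))\,ds$ and define the value function
$$V(y)=\sup_{r>0}\ \inf\big\{J(t;y,u)\,;\ t\ge0,\ u\text{ a step control},\ x(t;y,u)\in B_r\big\}.\tag{1.4}$$
By (H1), $V(y)$ does not exceed the cost of any control $u\in\mathcal U$ which steers $y$ to the origin, in finite or infinite time. Our main result is the following.

**Theorem 1.** *Let (H1), (H2) and (1.3) hold, and assume that $V(y)\to0$ as $y\to0$. Then for each $\varepsilon>0$ there is a patchy feedback with target $\{0\}$ and domain $D=\{y\ne0\,;\ V(y)<\infty\}$, with the following properties.*

*(a) Solutions exist from every $y\in D$. Every maximal solution $x:[0,\tau[\,\to D$ with $x(0)=y$ satisfies*
$$\lim_{t\to\tau}x(t)=0,\qquad\int_0^\tau\ell(x(t))\,dt\le(1+\varepsilon)V(y).\tag{1.5}$$

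*(b) The origin is stable: for each $r>0$ there is $r'>0$ such that all solutions starting in $B_{r'}$ remain in $B_r$.*

Call $T(y)$ the infimum of the times in which a control $u\in\mathcal U$ steers $y$ exactly to the origin. For $\ell\equiv1$ one has $V\le T$, and hence:

**Corollary 1.** *Let (H1) and (H2) hold, with $T(y)\to0$ as $y\to0$. For each $\varepsilon>0$ there is a patchy feedback for which the origin is stable and, whenever $T(y)<\infty$, every maximal solution from $y$ reaches the origin within time $(1+\varepsilon)T(y)$.*

Already in $\mathbb R^n$ this goes beyond [3, 4], since the origin is reached exactly, with a relative error, from the whole controllable set.

The system is *asymptotically controllable* if there is a function $\beta$ of class $\mathcal{KL}$ such that each $y\in X$ admits $u\in\mathcal U$ with $|x(t;y,u)|\le\beta(|y|,t)$ for all $t\geq0$. By a lemma of Sontag [17], $\beta(s,t)\le a_1(a_2(s)e^{-t})$ for some $a_1,a_2$ of class $\mathcal K_\infty$. The choice $\ell(x)=\min\{1,a_1^{-1}(|x|)\}$ gives $V(y)\le a_2(|y|)$. We thus obtain an infinite dimensional version of the stabilization theorems in [1, 7].

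**Corollary 2.** *Every asymptotically controllable system satisfying (H1) and (H2) has a patchy feedback on $X\setminus\{0\}$ for which the origin is stable and attracts all maximal solutions.*

As a concrete case, let $\mathcal D\subset\mathbb R^2$ be a bounded smooth domain, $\omega\subset\mathcal D$ a nonempty open set, and $a>0$. Consider
$$w_t-\Delta w+(w\cdot\nabla)w+\nabla p=u\,\mathbf 1_\omega,\qquad\operatorname{div}w=0,\qquad w|_{\partial\mathcal D}=0,\qquad\|u(t)\|_{L^2}\le a.\tag{1.6}$$

**Corollary 3.** *For each $\varepsilon>0$, the system (1.6) has a patchy feedback which makes the rest state stable and brings every initial state $y$ of finite energy to rest within time $(1+\varepsilon)T(y)<\infty$.*

On compact sets of initial states one needs neither (H2) nor any controllability at the target, and state constraints can be imposed.

**Theorem 2.** *Let (H1) hold. Let $\mathcal O,\mathcal T\subset X$ be open, $K\subset X$ compact, and $G:K\to\mathbb R$ continuous. Assume that each $y\in K$ can be steered into $\mathcal T$ by some $u\in\mathcal U$, without leaving $\mathcal O$, in a time smaller than $G(y)$. Then there is a patchy feedback with finitely many patches, all contained in $\mathcal O$, with target $Z\subset\mathcal T$ and with $K\subset D\cup Z$, such that the following holds.*

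*(a) Every maximal solution from $y\in K\cap D$ reaches $Z$ in a time smaller than $G(y)$.*

*(b) There is $h>0$ such that each $h'\in\,]0,h]$ admits $e>0$ with this property. Let $0=t_0<t_1<\cdots$ satisfy $h'\le t_{k+1}-t_k\le h$. At time $t_k$, take any measurement $z_k$ with $d(z_k,x(t_k))\le e$. Stop if $z_k\in Z$, and otherwise apply $U(z_k)$ on $[t_k,t_{k+1}]$. If $x(0)=y\in K$, this procedure is well defined, keeps the state in $\mathcal O$, and stops in $\mathcal T$ before time $G(y)$.*

**Remark 1.2.** Part (a) recovers the time estimate of [3]. It also gives nearly time optimal patchy feedbacks under state constraints, a problem raised in [16], for initial states in the interior of the constraint set. Our patches need not have piecewise smooth boundaries, and we do not claim the continuous time robustness properties of [2].

Part (b) is a robustness property of the type studied in [6]. The trajectories there remain in a compact set. In a separable Hilbert space one can therefore take for $z_k$ a fixed finite dimensional projection of $x(t_k)$.

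Finally, the assumption (H2) cannot be removed from Theorem 1.

**Theorem 3.** *There is a system satisfying (H1), with $T$ finite and $T(y)\to0$ as $y\to0$, which has the following property. For every patchy feedback with target $\{0\}$ and domain $X\setminus\{0\}$, there is a state $y$ with $T(y)=2$ from which no solution reaches the origin before time $5/2$.*

The main difficulty in the proofs was pointed out in [3]. If one covers the initial states by tubes around nearly optimal trajectories, each change of tube can cost a fixed error, and the number of tubes grows as this error decreases.

We avoid this by making two choices in the right order. First we fix a finite number $M$ of control values, and measure all losses against the value function of the problem restricted to these values. As in [3], the target is replaced by a penalization, so that this function is continuous. Then we choose open-loop controls whose loss $\eta$ is much smaller than $1/M$. The patches use the $M$ values in cyclic order, and each is allowed the same small loss. The total closed-loop loss turns out to be at most $8M\eta$, however many patches are needed. Theorem 1 follows by stacking countably many such blocks with summable losses, a device familiar from Ornstein's work on stationary strategies [12].

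## 2 - Preliminary results

Throughout this section (H1) is assumed. We first check that the basic properties of patchy vector fields, proved in [1], survive in the present setting.

**Lemma 1.** *For a patchy feedback, the following holds.*

*(a) Along each solution, the map $t\mapsto\alpha^*(x(t))$ is nondecreasing and takes finitely many values on each compact interval.*

*(b) If $\alpha^*(x(t))=\alpha$ on $]a,b[$, then $x(a)\in\overline\Omega_\alpha$, and $b-a\le t^*$ for any time $t^*$ given by (ii) at the point $x(a)$.*

*(c) A solution starts from every point of $D$, and every solution has a maximal extension.*

*(d) If $\alpha^*$ takes finitely many values along a maximal solution $x:[0,\tau[\,\to D$, then $\tau<\infty$ and $x(t)$ tends to a point of $Z$.*

**Proof.** **1.** By (i), each point of $D$ has a neighborhood where $\alpha^*$ takes finitely many values. Hence it takes finitely many values on $x([0,b])$, for any $b<\tau$. Let $\beta$ be the largest one. The set $I=\{t\in[0,b]\,;\ x(t)\in\Omega_\beta\}$ is relatively open.

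If $[t_0,t_1[\,\subset I$, then $x$ follows the semiflow of $v_\beta$ on $[t_0,t_1]$ and meets neither $Z$ nor a higher patch. By (ii) at $x(t_0)$, we get $t_1\in I$. Therefore $I$ is either $[0,b]$ or an interval $]b',b]$. Repeating the argument on $[0,b']$ proves (a).

In case (b), if $t^*<b-a$, then $x(a+t^*)$ would lie in $Z$ or in a higher patch. This contradicts (a).

**2.** Let $y\in D$. By (i) there is a largest $\beta$ with $y\in\overline\Omega_\beta$, and some neighborhood of $y$ meets neither $Z$ nor a higher patch. Thus $t^*>0$ in (ii), and $\alpha^*(S^{v_\beta}_ty)=\beta$ for small $t>0$. This gives a solution. Concatenations and increasing unions of solutions are solutions, so (c) follows.

In case (d), $\alpha^*(x(t))$ is eventually equal to some $\beta$. By (b) and (ii), $\tau$ is finite and $x(t)$ tends to a point of $\Omega_\beta$. If this point were not in $Z$, the solution could be prolonged. $\square$

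The next lemma is the core of the paper. Let $\mathbf U'\subset\mathbf U$, let $\ell\ge0$ be continuous, and let $W:X\to\mathbb R$ be a continuous function such that
$$W(y)\le J(t;y,v)+W(S^v_ty)\qquad\text{for all }y\in X,\ t\ge0,\ v\in\mathbf U'.\tag{2.1}$$
For a step control with values in $\mathbf U'$, define the *loss*
$$\Lambda(t;y,u)=J(t;y,u)+W\big(x(t;y,u)\big)-W(y).\tag{2.2}$$
It is continuous and additive under concatenation. By (2.1) it is nonnegative, and hence nondecreasing in $t$.

**Lemma 2.** *Let $\mathbf U'$ consist of $M$ values, and let $\theta,\varphi:X\to[0,\infty[$ be continuous. Let $K\subset X$, $\eta,R>0$ and $N\geq1$ be given. Assume that for each $y\in K$ there are a time $\tau\le R$ and a step control $u$ with values in $\mathbf U'$, having at most $N$ constant pieces, such that*
$$\Lambda(\tau;y,u)\le\eta,\qquad\theta(x(t;y,u))=0\ \text{ on }[0,\tau],\qquad\varphi(x(\tau;y,u))\le\tfrac12.\tag{2.3}$$
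*Then there is a patchy feedback $(\Omega_i,v_i)_{1\le i\le p}$, with values in $\mathbf U'$ and target $\{\varphi\le1\}$, such that $K\subset\Omega_1$ and $\overline\Omega_i\subset\{\theta\le1\}$ for all $i$. Moreover, the time $t^*$ in (ii) can always be chosen so that*
$$\Lambda(t^*;y,v_i)\le\delta,\qquad\text{where }\ p\,\delta=8M\eta.\tag{2.4}$$

**Proof.** **1.** Set
$$p=2MN,\qquad\delta=\frac{4\eta}N,\qquad\mu=\frac\eta R,\qquad\Lambda_\mu(t;y,u)=\Lambda(t;y,u)+\mu t.$$
Let $v_1,\dots,v_p$ run cyclically through $\mathbf U'$, and write $S^i=S^{v_i}$. Starting with $\rho_{p+1}=\varphi$, define for $i=p,\dots,1$
$$\rho_i(y)=\min_{t\ge0}\Big\{\frac{\Lambda_\mu(t;y,v_i)}\delta+\max_{0\le s\le t}\theta(S^i_sy)+4\Big(\rho_{i+1}(S^i_ty)-\frac12\Big)^+\Big\}.\tag{2.5}$$
The expression in braces is continuous in $(t,y)$ and is at least $\mu t/\delta$. Hence the minimum is attained and $\rho_i$ is continuous. We set $\Omega_i=\{\rho_i<1\}$. Since $\theta\le\rho_i$, we have $\overline\Omega_i\subset\{\theta\le1\}$.

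**2.** Let $t^*$ attain the minimum in (2.5). For $0\le s\le t^*$, use the time $t^*-s$ as a competitor at the point $S^i_sy$. By the additivity of the loss,
$$\rho_i(S^i_sy)\le\rho_i(y)-\frac{\Lambda_\mu(s;y,v_i)}\delta.\tag{2.6}$$
Moreover,
$$\rho_{i+1}(S^i_{t^*}y)\le\frac12+\frac{\rho_i(y)}4.\tag{2.7}$$
If $y\in\overline\Omega_i$, then $\rho_i(y)\le1$. By (2.6), $S^i_sy\in\Omega_i$ for $0<s\le t^*$, and $\Lambda(t^*;y,v_i)\le\delta$. By (2.7), the point $S^i_{t^*}y$ lies in $\Omega_{i+1}$, or in the target if $i=p$. This proves (ii) and (2.4). Condition (i) is trivial for a finite family.

**3.** It remains to show that $K\subset\Omega_1$. Let
$$E_i=\{\rho_i\le\tfrac12\}\cap\{\theta=0\}.$$
The choice $t=0$ in (2.5) gives $E_{i+1}\subset E_i$.

Call an arc *cheap* if its control is a constant in $\mathbf U'$, if $\theta$ vanishes along it, and if its loss $\Lambda_\mu$ is at most $\delta/2$. By (2.5), a cheap arc with control $v_i$ which ends in $E_{i+1}$ starts in $E_i$. Every value of $\mathbf U'$ occurs among any $M$ consecutive $v_i$. Hence, for $i>M$, every cheap arc ending in $E_i$ starts in $E_{i-M}$.

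Now let $y\in K$, with $u,\tau$ as in (2.3). Then $\Lambda_\mu(\tau;y,u)\le2\eta=N\delta/2$. Cut the trajectory at the jumps of $u$, and at the times when $\Lambda_\mu$ equals $k\delta/2$, for $k=1,\dots,N-1$. This yields at most $2N-1$ cheap arcs, the last of which ends in $E_{p+1}$. Since $p=2MN$, we conclude that $y\in E_1\subset\Omega_1$. $\square$

The functions $W$ will be value functions of penalized problems.

**Lemma 3.** *Let $\ell,\chi:X\to[0,\infty[$ be uniformly continuous, with $\chi\le C$, and with $\ell\ge m>0$ wherever $\chi>0$. For a nonempty set $\mathbf U'\subset\mathbf U$, define*
$$W(y)=\inf\big\{J(t;y,u)+\chi(x(t;y,u))\big\},\tag{2.8}$$
*the infimum being over all $t\ge0$ and all step controls with values in $\mathbf U'$. Then $W$ is continuous and satisfies (2.1) and $0\le W\le\chi$.*

*Moreover, given a uniform set $K$ and $\eta>0$, there are finitely many step controls with values in $\mathbf U'$ such that, for each $y\in K$, one of them satisfies*
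$$J(\tau;y,u)+\chi(x(\tau;y,u))\le W(y)+\eta\qquad\text{for some }\tau\le C/m.\tag{2.9}$$
*In particular, $\Lambda(\tau;y,u)\le\eta$.*

**Proof.** The inequality (2.1) follows by concatenation, and $W\le\chi$ by taking $t=0$.

The infimum can be restricted to $t\le R\doteq C/m$. Indeed, if $\chi(x(s))=0$ for some $s\le R$, stopping at time $s$ is no worse than stopping later. Otherwise $J(R;y,u)\ge C\ge\chi(y)$, and stopping at time $0$ is no worse than stopping after time $R$.

The expression in (2.8) is continuous on $[0,R]\times X\times\mathcal U$. Since $W(y)$ is its minimum over a fixed compact set of pairs $(t,u)$, the function $W$ is continuous.

For $y\in K$ and $t\le R$, this expression is uniformly equicontinuous in $u$. The step controls with values in $\mathbf U'$ form a totally bounded set, and any sufficiently fine finite net in it satisfies (2.9). The last claim follows from $W\le\chi$. $\square$

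**Lemma 4.** *Let (1.3) hold, and assume that $\omega(r)\doteq\sup_{B_r}V\to0$ as $r\to0$. Then:*

*(a) $V(y)\le J(t;y,u)+V(x(t;y,u))$ for every step control.*

*(b) Let $W$ be given by (2.8), with*
$$\chi(x)=C\min\big\{1,\ (|x|/r-1)^+\big\}.\tag{2.10}$$
*Then $W\ge\min\{V,C\}-\omega(2r)$. If $\mathbf U'=\mathbf U$, then also $W\le\min\{V,C\}$.*

*(c) $V:X\to[0,\infty]$ is continuous, and $V(y)>0$ for $y\neq0$.*

*(d) For each $r>0$ there is $r'>0$ such that, for every step control, the bounds $|y|\le r'$ and $J(t;y,u)\le r'$ imply $x(t;y,u)\in B_r$.*

**Proof.** Part (a) follows by concatenation, and holds for $\min\{V,C\}$ as well. Since $\chi\ge\min\{V,C\}-\omega(2r)$ everywhere, this gives the lower bound in (b). The upper bound holds because $\chi\le C$ and $\chi=0$ on $B_r$.

By (b) and Lemma 3, $\min\{V,C\}$ is a uniform limit of continuous functions, for every $C$. Hence $V$ is continuous. If $y\ne0$, by (H1) there is $h>0$ such that all trajectories from $y$ stay outside $B_{|y|/2}$ up to time $h$. Thus $V(y)\ge h\,m(|y|/2)>0$.

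Again by (H1), there are $h>0$ and $r_1\in\,]0,r[$ such that all trajectories starting in $B_{r_1}$ remain in $B_r$ up to time $h$. A trajectory going from $B_{r_1}$ to the complement of $B_r$ therefore spends a time at least $h$ outside $B_{r_1}$. Its cost is at least $h\,m(r_1)$, which proves (d). $\square$

## 3 - Proof of Theorems 1 and 2

**Proof of Theorem 1.** We may assume $\varepsilon\le1$. The feedback will be made of blocks, indexed by $k\in\mathbb Z$ and $j\ge1$. We call $k$ the level of the block.

**1.** To construct the block $(k,j)$, set
$$c=2^{-k},\qquad\gamma=\gamma_{k,j}=\frac{\varepsilon\,2^{-k-j}}{20},\qquad K=X_j\cap\{V\le c\}.$$
Choose $r>0$ with $\omega(4r)\le\gamma$, and define $\chi$ by (2.10) with $C=2c$.

Apply Lemma 3 with all the control values and with accuracy $\gamma$. The finitely many step controls thus obtained use a finite set $\mathbf U'$, of $M$ values. Let $W$ be the function (2.8) for this set. By Lemma 4(b),
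$$W\ge\min\{V,2c\}-\gamma\quad\text{on }X,\qquad\qquad W\le V+\gamma\quad\text{on }K.\tag{3.1}$$

Apply Lemma 3 a second time, with the set $\mathbf U'$ and with accuracy $\eta=\gamma/(8M)$. The resulting controls have at most $N$ pieces, for some $N$. Let $y\in K$, and let $x(\cdot)$ be the corresponding trajectory on $[0,\tau]$. By (2.9) and (3.1), $\chi(x(\tau))\le c+2\gamma<2c$, so that $|x(\tau)|\le2r$. Since the loss is nondecreasing,
$$J(t;y,u)+W(x(t))\le W(y)+\eta\le V(y)+2\gamma\qquad\text{for }t\le\tau.$$
By Lemma 4(a) and $V(y)\le c$, this implies $W(x(t))\le\min\{V(x(t)),c\}+2\gamma$. Hence (2.3) holds with the continuous functions
$$\theta=\frac1\gamma\big(W-\min\{V,c\}-2\gamma\big)^+,\qquad\qquad\varphi(x)=\frac{|x|}{4r}.$$

Lemma 2 now provides finitely many patches $\Omega_{k,j,i}$ which cover $K$. Their target is
$$B_{4r}\subset\{V<2^{-k-1}\}.\tag{3.2}$$
On their closures $\theta\le1$. Together with the first inequality in (3.1), this yields
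$$V\le2^{-k}+4\gamma_{k,j},\qquad\qquad-\gamma\le W-V\le3\gamma\qquad\text{on }\overline\Omega_{k,j,i}.\tag{3.3}$$

**2.** We order all the patches by declaring that $(k',j',i')>(k,j,i)$ in the following three cases:
$$k'>k;\qquad\quad k'=k,\ \ j'<j;\qquad\quad k'=k,\ \ j'=j,\ \ i'>i.$$
We claim that they form a patchy feedback with target $\{0\}$ and domain $D$.

By (3.3), all patches lie in $\{V<\infty\}$. Let $y\in D$. By Lemma 4(c) there is $k$ such that
$$2^{-k-1}<V(y)\le2^{-k}.\tag{3.4}$$
By (H2), $y\in X_j$ for some $j$, and then $y\in\Omega_{k,j,1}$. Only finitely many patches of level $k$ are higher than this one. Fix $b$ with $2^{-k-1}<b<V(y)$. By (3.3), the neighborhood $\{V>b\}$ of $y$ meets no patch of level $k+2$ or more. It meets only finitely many patches of level $k+1$, because $\gamma_{k+1,j'}\to0$ as $j'\to\infty$. This proves (i).

By (3.2), every nonzero point in the target of a block of level $k$ lies in a patch of higher level. Thus (ii) holds for the whole family, with the same times $t^*$ as in Lemma 2. By Lemma 1, solutions exist from every point of $D$.

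**3.** Let $x:[0,\tau[\,\to D$ be a maximal solution, with $x(0)=y$ satisfying (3.4). By Lemma 1(a), it uses only levels $k'\ge k$, and it uses each block during a single interval of time.

Let $[a,b]$ be contained in the closure of such an interval, with $b<\tau$, and let $W,\gamma$ refer to the corresponding block. By Lemma 1(b) and (2.4), each patch contributes at most $\delta$ to the loss. Hence
$$\int_a^b\ell(x(t))\,dt+W(x(b))-W(x(a))\le8M\eta=\gamma.$$
By (3.3), the same inequality holds with $V$ in place of $W$ and $5\gamma$ in place of $\gamma$. Summing over the blocks, for every $t<\tau$ we obtain
$$\int_0^t\ell(x(s))\,ds+V(x(t))-V(y)\le\sum_{k'\ge k}\ \sum_{j\ge1}5\gamma_{k',j}=\varepsilon\,2^{-k-1}\le\varepsilon V(y).$$
This is the cost estimate in (1.5). Since $V(y)\to0$ as $y\to0$, part (b) follows from Lemma 4(d).

**4.** It remains to prove that $x(t)\to0$. If the solution uses finitely many patches, this is Lemma 1(d). Otherwise its level tends to infinity, because within a level each patch has only finitely many patches above it. By (3.3), $V(x(t))\to0$ as $t\to\tau$.

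Assume first that $\tau<\infty$. On each interval $[0,b]$ with $b<\tau$, the solution coincides with a trajectory $x(\cdot\,;y,u_b)$ of a step control. Letting $b\to\tau$ and using the compactness of $\mathcal U$, we find $u\in\mathcal U$ such that $x(t)=x(t;y,u)$ for all $t<\tau$. Therefore $x(t)$ has a limit, at which $V$ vanishes. By Lemma 4(c) this limit is the origin.

Assume now that $\tau=\infty$. Since the cost is finite, (1.3) gives times $t_n\to\infty$ with $x(t_n)\to0$. The cost after time $t_n$ also tends to zero. By Lemma 4(d), $x(t)\to0$. $\square$

**Proof of Theorem 2.** **1.** By (H1) and compactness, we can cover $K$ by finitely many compact sets $K_n\subset K$, and find step controls $u_n$, times $\tau_n$ and a constant $\gamma\in\,]0,1[$, with the following property. For $y\in K_n$, the trajectory $x(\cdot\,;y,u_n)$ remains in $\mathcal O$ up to time $\tau_n$, it lies in $\mathcal T$ at that time, and $\tau_n<G(y)-2\gamma$.

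Let $\Gamma\subset\mathcal O$ be the union of these arcs, and let $\Gamma_0\subset\mathcal T$ be the set of their endpoints. Both sets are compact. Choose $r>0$ such that their closed $4r$-neighborhoods lie in $\mathcal O$ and in $\mathcal T$, respectively. Let $\mathbf U'$ be the set of the $M$ values used by the controls $u_n$, and let $C=1+\max G$.

The trajectories starting in $K$ form a compact family on $[0,C+1]$. Hence there is $h_0>0$ such that each of them moves by at most $r$ during any subinterval of length at most $h_0$. Define $W$ by (2.8), with
$$\ell(x)=1+\frac{C}{rh_0}\,d(x,\Gamma),\qquad\qquad\chi(x)=C\min\Big\{1,\frac{d(x,\Gamma_0)}r\Big\}.$$
Testing with the controls $u_n$, we find
$$0\le W(y)<G(y)-2\gamma\qquad\text{for }y\in K.\tag{3.5}$$

**2.** Apply Lemma 3 with $\eta=\gamma/(8M)$. For $y\in K$, the resulting trajectory satisfies $J+\chi<C$ at its final time. Hence it ends within distance $r$ of $\Gamma_0$. It also remains within distance $2r$ of $\Gamma$. Otherwise, since it starts on $\Gamma$, it would spend a time $h_0$ at distance at least $r$ from $\Gamma$, at a cost at least $C$. Thus (2.3) holds with
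$$\theta(x)=\Big(\frac{d(x,\Gamma)}r-2\Big)^+,\qquad\qquad\varphi(x)=\frac{d(x,\Gamma_0)}{2r}.$$

Consider the feedback given by Lemma 2. Its patches lie in $\mathcal O$ and its target $Z$ lies in $\mathcal T$. By Lemma 1, every maximal solution reaches $Z$, with a loss at most $p\delta=\gamma$. Since $\ell\ge1$ and $W\ge0$, the time taken from $y\in K$ is at most $W(y)+\gamma$. By (3.5), this proves (a).

**3.** We prove (b) using the functions $\rho_1,\dots,\rho_{p+1}$ of (2.5). Let $\Gamma^*$ be the compact set of points reachable from $K$ within time $C+1$. Choose $h\in\,]0,1]$ so that, along every trajectory from $K$, each $\rho_i$ varies by less than $1/10$ on any subinterval of $[0,C+1]$ of length at most $h$.

Given $h'$, choose $\sigma\in\,]0,1/10]$ with $2\sigma<\mu h'/\delta$. Then choose $e>0$ so that
$$|\rho_i(z)-\rho_i(x)|\le\sigma\qquad\text{whenever }x\in\Gamma^*,\ d(z,x)\le e,\ 1\le i\le p+1.$$

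Write $x_k=x(t_k)$. Since $\rho_1(y)\le1/2$, we have $z_0\in\Omega_1$. Assume by induction that $t_k\le C$ and $z_k\in D$, and set $i=\alpha^*(z_k)$. Then
$$\rho_i(x_k)\le1+\sigma,\qquad\qquad\rho_{i+1}(x_k)\ge1-\sigma\ge\tfrac9{10}.$$
Let $t^*$ be a minimizing time in (2.5) at $x_k$. By (2.7), $\rho_{i+1}(S^i_{t^*}x_k)\le8/10$. The choice of $h$ therefore forces $t^*>h$, and (2.6) applies on the whole sampling interval. In particular $\theta\le1+\sigma$ along this arc, which thus lies in $\mathcal O$. Moreover,
$$\rho_i(x_{k+1})\le1+\sigma-\frac{\mu h'}\delta<1-\sigma.$$
Hence $z_{k+1}\in\Omega_i$, and the index of the patch in use never decreases.

Summing (2.6) over the sampling intervals in which the patch $i$ is used, we see that this patch contributes at most $(1+\sigma)\delta$ to the loss. By (3.5),
$$t_{k+1}\le W(y)+2p\delta=W(y)+2\gamma<G(y)<C,$$
and the induction continues. Since each step lasts at least $h'$, the procedure stops before time $G(y)$. At that moment $\varphi(x_k)\le1+\sigma$, so that $x_k\in\mathcal T$. $\square$

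## 4 - Proof of Theorem 3

In the example, the state carries a record of future penalties. They can all be avoided by switching fast enough, but a penalty of arbitrarily small norm may require arbitrarily fast switching. The proof is an exhaustion argument, similar to the classical one showing that $\ell^1$ has no Fréchet differentiable bump function.

**1.** Let $X$ be the set of triples $(z,q,g)$, where $z\in\mathbb R$, $q\ge0$, and $\sigma\mapsto g(\sigma,\cdot)$ is a Bochner integrable map from $[0,\infty[$ into $C_b(\mathbb R)$, such that
$$0\le g\le1,\qquad\qquad g(\sigma,\cdot)=0\quad\text{for }\sigma>q.$$
The distance is
$$|z-z'|+|q-q'|+\int_0^\infty\|g(\sigma,\cdot)-g'(\sigma,\cdot)\|_\infty\,d\sigma.$$
Take $\mathbf U=\{-1,1\}$, and let $\mathcal U$ be the set of measurable controls with values in $[-1,1]$, with the weak* topology. The trajectories are
$$z(t)=z+\int_0^tu(s)\,ds,\qquad q(t)=\Big(q-t+\int_0^tg(\sigma,z(\sigma))\,d\sigma\Big)^+,\qquad g_t(\sigma,\cdot)=g(t+\sigma,\cdot).$$
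Since $0\le g\le1$, constant controls define semiflows on $X$. Assumption (H1) follows from dominated convergence and from the continuity of translations in $L^1$. Moreover, $T(z,q,g)\le\max\{|z|,2q\}$.

**2.** Let a patchy feedback on $X\setminus\{0\}$ be given, and set $Q=[-1,1]\times[1,2]$. For $a\in[0,1]$ and a measurable function $n:\,]a,1]\to\mathbb N$, define for $t\in[a,1]$
$$g_t(\sigma,z)=\begin{cases}\min\{1,\ n(t+\sigma)\,|z|\}&\text{if }0<\sigma\le1-t,\\[2pt] 0&\text{otherwise.}\end{cases}\tag{4.1}$$
Call the pair $(a,n)$ *bad* if every closed-loop solution of the form $(z(t),q(t),g_t)$, $t\in[a,1]$, with $(z(t),q(t))\in Q$, satisfies
$$\int_a^1\min\{1,\ n(t)|z(t)|\}\,dt\ge\frac{1-a}2.\tag{4.2}$$
The pair with $a=1$ is bad. Order the bad pairs by extension of $n$. The union of a chain of bad pairs is bad, as one sees by passing to the limit in (4.2). By Zorn's lemma there is a maximal bad pair $(a,n)$.

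**3.** We claim that $a=0$. Assume $a>0$. The set $Q\times\{g_a\}$ is compact and does not contain the origin. By (i), it has a neighborhood on which $\alpha^*$ takes a finite number $N$ of values.

Extend $n$ to $]a-r,a]$ by a constant $\nu$. For $t\in[a-r,a]$, the function $g_t$ differs from a translate of $g_a$ only on an interval of length at most $r$. Hence, for $r>0$ small and independent of $\nu$, all the sets $Q\times\{g_t\}$ lie in the above neighborhood.

By Lemma 1(a), on $[a-r,a]$ the component $z(t)$ of a solution as in step 2 then consists of at most $N$ affine pieces, with slopes $\pm1$. It spends a time at most $2N/\nu$ in the set $\{|z|\le1/\nu\}$. Choosing $\nu\ge4N/r$, we obtain
$$\int_{a-r}^a\min\{1,\ \nu|z(t)|\}\,dt\ge\frac r2.$$
The extended pair is therefore bad, which contradicts maximality.

**4.** Take $y=(0,2,g_0)$, with $g_0$ given by (4.1). The control $u\equiv0$ keeps $z=0$ and reaches the origin at time $2$. Since $q$ never decreases at a rate larger than one, $T(y)=2$.

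On the other hand, every maximal closed-loop solution from $y$ is defined on $[0,1]$, where it satisfies $(z(t),q(t))\in Q$. By (4.2), $q(1)\ge3/2$. Hence it cannot reach the origin before time $5/2$. $\square$

## 5 - Appendix

We verify here the assumptions (H1) and (H2) for three classes of equations, and prove Corollary 3.

**1. Semilinear equations.** Let $A$ generate a strongly continuous semigroup on a Banach space $X$, and consider
$$\dot x=Ax+f(x,u).$$
Assume that $\mathbf U$ is a compact metric space and that $f$ is continuous. Assume also that $f$ is Lipschitz in $x$ on bounded sets, and that $|f(x,v)|\le c(1+|x|)$, both uniformly in $v$. Let $\mathcal U$ be the compact metric space of relaxed controls $s\mapsto u_s(dv)$. The step controls are dense in it [19], even if their values are restricted to a dense subset of $\mathbf U$.

Let $x,x'$ be the mild solutions for the data $(y,u)$ and $(y',u')$, with $y,y'$ in a bounded set. Gronwall's lemma gives
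$$\sup_{t\le R}|x(t)-x'(t)|\le C\Big(|y-y'|+\sup_{t\le R}|E(t)|\Big),$$
where
$$E(t)=\int_0^t\!\!\int_{\mathbf U}e^{(t-s)A}f(x(s),v)\,(u_s-u'_s)(dv)\,ds.$$
The integrand is a continuous function of $(t,s,v)$ on a compact set. It is therefore a uniform limit of finite sums of scalar continuous functions times constant vectors. Hence $E\to0$ uniformly as $u'\to u$, and (H1) holds. Thus Theorem 2 applies to all these equations.

Bounded sets are uniform, so that (H2) holds on the whole space $X$, in each of the following cases.

- $X$ is finite dimensional. Then closed balls are compact. This includes the systems considered in [3].
- $f(x,v)=F(x)+g(v)$. Then $E$ does not depend on the trajectory.
- The operators $e^{tA}$, $t>0$, are compact. Then the solutions starting in a ball form a relatively compact family on $[h,R]$, for each $h>0$, while the interval $[0,h]$ contributes $O(h)$ to $E$.

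**2. Scalar conservation laws.** On the circle, consider
$$w_t+F(w)_\xi=\sum_{i=1}^mu_i(t)\,g_i(\xi).$$
Here $F$ is smooth and globally Lipschitz, the $g_i$ are smooth, and $\mathbf U\subset\mathbb R^m$ is compact and convex. Let $X$ be the space $BV$ with the $L^1$ distance, and let $\mathcal U$ be the set of measurable controls with the weak* topology.

For a fixed control, the $L^1$ distance between entropy solutions does not increase [10]. For a fixed initial state, the total variation is bounded on $[0,R]$, uniformly in the control. The solutions thus form a relatively compact set in $C([0,R];L^1)$. The entropy inequalities are preserved when the solutions converge strongly and the controls converge weakly. By uniqueness, (H1) follows. By Helly's theorem, $X$ is a countable union of compact sets, so (H2) holds as well.

**3. The Navier–Stokes equations.** For (1.6), let $X$ be the closure in $L^2$ of the smooth, compactly supported, divergence free fields. Let $\mathbf U$ be the ball of radius $a$ in $L^2(\omega;\mathbb R^2)$, and let $\mathcal U$ be the set of measurable controls with values in $\mathbf U$, with the weak* topology.

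Weak solutions exist and are unique. For bounded initial data, they are bounded in $L^2(0,R;H^1)\cap L^4(0,R;L^4)$, see [18]. Let $w,w'$ correspond to the data $(y,u)$ and $(y',u')$. Let $\zeta$ solve the Stokes system with zero initial value and force $(u-u')\mathbf 1_\omega$. For $z=w-w'-\zeta$, the energy estimate and Ladyzhenskaya's inequality give
$$\frac d{dt}\|z\|_{L^2}^2\le C\|\nabla w\|_{L^2}^2\,\|z\|_{L^2}^2+C\big(\|w\|_{L^4}^2+\|w'\|_{L^4}^2\big)\|\zeta\|_{L^4}^2.$$
Therefore, for $y,y'$ in a bounded set,
$$\|w-w'\|_{C([0,R];L^2)}\le C\big(\|y-y'\|_{L^2}+\|\zeta\|_{C([0,R];L^2)}+\|\zeta\|_{L^4(0,R;L^4)}\big).$$
The functions $\zeta$ are bounded in $L^2(0,R;H^2)\cap H^1(0,R;L^2)$. By compactness, the last two norms tend to zero when $u-u'$ tends weakly to zero. This proves (H1) and shows that bounded sets are uniform, which gives (H2).

Finally, we use the local null controllability theorem of [20]. For each $\tau\in\,]0,1[$ there are $r,C>0$ such that every $y\in X$ with $\|y\|_{L^2}\le r$ can be steered to zero in time $\tau$, by a control satisfying
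$$\|u\|_{L^\infty(0,\tau;L^2)}\le C\|y\|_{L^2}.$$
For small $y$ this control takes values in $\mathbf U$. Hence $T(y)\to0$ as $y\to0$. Since uncontrolled solutions decay to zero, $T$ is finite on $X$. Corollary 3 now follows from Corollary 1. $\square$
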